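\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\ri{\mathrm{i}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cJ{\mathcal{J}}
\def\fS{\mathfrak{S}}
\def\fR{\mathfrak{R}}
\def\one{\mathbf{1}}
\def\cp{\bC P(n-1)}
\def\omfs{\omega_{\mathrm{FS}}}
\def\loc{\mathrm{loc}}
\def\IIIb{\mathrm{III}_{\mathrm{b}}}
\def\stw{\stackrel{\wedge}{,}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\bf A short proof of the self-duality of the compactified
Ruijsenaars-Schneider system by quasi-Hamiltonian reduction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Klim\v c\'\i k showed that a quasi-Hamiltonian reduction of
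$SU(n)\times SU(n)$ produces the compactified Ruijsenaars-Schneider system on $\cp$,
and that the mapping class generator $S$ of the one-holed torus acts on it as the
self-duality symplectomorphism. We give a short, elementary proof of their theorems.
A dimension count keeps the eigenvalues of a constrained matrix apart, and this
leads to a global normal form for the solutions of the constraint. The reduced
symplectic form is read off from a factorization of the Lax matrix into real
orthogonal and diagonal matrices. The duality then follows from one reflection
symmetry of the Lax matrix. Neither the Delzant theorem nor any convexity or
connectedness theorem is used.
\end{abstract}

\tableofcontents

\section{Introduction}

An integrable many-body system is self-dual in the sense of Ruijsenaars \cite{R88}
if some symplectomorphism of its phase space trades the particle-positions for the
action-variables. The example that concerns us is the compact real form of the
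trigonometric Ruijsenaars-Schneider system \cite{RS}, named $\IIIb$ in \cite{R95}.
We start with its local description.

Fix $n\geq 2$ and a coupling $0<|y|<\pi/n$. The particles sit at the points
$\delta_j=e^{2\ri x_j}$ of the circle, where $x_1+\dots+x_n=0$ and, with the
convention $x_{j+n}=x_j+\pi$, all gaps $\xi_j:=x_{j+1}-x_j$ exceed $|y|$. Their
momenta enter through $\Theta_j=e^{-\ri p_j}$, with $\prod_j\Theta_j=1$.
Regarding $\delta$ and $\Theta$ as diagonal matrices, the symplectic form is
\begin{equation}\label{Omloc}
\Omega^\loc=\tfrac12\tr(\delta^{-1}d\delta\wedge\Theta^{-1}d\Theta)
=\sum_{j=1}^n dx_j\wedge dp_j .
\end{equation}
The commuting Hamiltonians are the class functions of the Lax matrix
$L^\loc=K\Theta$, where
\begin{equation}\label{K}
K_{jl}:=\frac{e^{-\ri(x_j-x_l)}\sin y}{\sin(x_j-x_l+y)}\,W_j^+W_l^-,
\qquad
W_j^\pm:=\prod_{k\neq j}^n\left[\frac{\sin(x_j-x_k\pm y)}{\sin(x_j-x_k)}\right]^{\frac12}>0 .
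\end{equation}
Among them is
\begin{equation}
\Re\tr L^\loc=\sum_{j=1}^n\cos p_j\prod_{k\neq j}^n
\left[1-\frac{\sin^2y}{\sin^2(x_j-x_k)}\right]^{\frac12}.
\end{equation}
Ruijsenaars \cite{R95} completed the flows by embedding this phase space in $\cp$,
and he proved the completed system to be self-dual.

Gorsky and his coauthors \cite{GN,FGNR} related the local system to flat $SU(n)$
connections on the one-holed torus, and proposed that the duality comes from the
mapping class group. Feh\'er and Klim\v c\'\i k \cite{FK} proved this globally by
means of quasi-Hamiltonian reduction \cite{AMM}. Their proof first finds the moment
polytope, which involves a long study of degenerate spectra, and identifies the
reduced phase space through Delzant's theorem \cite{De}. It then computes the
reduced form in local coordinates and glues an explicit symplectomorphism from $n$
charts. Their review \cite{FKrev} shows how the duality follows once this
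symplectomorphism is available. Feh\'er and Kluck \cite{FKl} adapted the method to
generic couplings, again using Delzant's theorem in the toric cases, on which the
recent paper \cite{FD} builds. Feh\'er and G\"orbe \cite{FG} constructed the global
Lax matrices of the toric cases without reduction.

Our aim is to obtain the main results of \cite{FK} by a much shorter route. We show
directly that the global Lax matrix $L^y$ and the position matrix $\delta$ form a
normal form for the constraint, so that the symplectomorphism is given on all of
$\cp$ by the one formula $u\mapsto[L^y(u),\delta(u)]$. The two longest steps of
\cite{FK} are replaced by Lemma \ref{gap} and by the factorization (\ref{fact}).
Apart from textbook facts, we rely only on the general reduction theorem of
\cite{AMM}, which is needed to define the reduced phase space.
No result of \cite{FK} or \cite{R95} is assumed.

Section 2 fixes the setting. The constraint is solved in Section 3, and the
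symplectic form is computed in Section 4. Theorem \ref{symp} there gives Theorems 4
and 5 of \cite{FK}. Theorem \ref{dual} of Section 5 gives their Theorems 6, 7 and 8,
and Theorem \ref{mcg} of Section 6 is their Theorem 9. Section 7 compares the two
proofs.

\section{Preliminaries}

\subsection{The internally fused double and its reduction}

Let $G=SU(n)$ act on $D=G\times G$ by simultaneous conjugation. For $su(n)$-valued
$1$-forms put $\langle\phi\stw\psi\rangle:=-\frac12\tr(\phi\wedge\psi)$. This pairing
is antisymmetric and invariant under conjugation. The double $D$ carries the moment
map $\mu(A,B)=ABA^{-1}B^{-1}$ and the $2$-form $\omega$ given by
\begin{equation}\label{om}
\begin{split}
2\omega={}&\langle A^{-1}dA\stw dBB^{-1}\rangle+\langle dAA^{-1}\stw B^{-1}dB\rangle\\
&-\langle(AB)^{-1}d(AB)\stw(BA)^{-1}d(BA)\rangle .
\end{split}
\end{equation}
Set $q:=e^{2\ri y}$ and $\mu_0:=\diag(q,\dots,q,q^{1-n})$, and let $G_0$ be the
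centralizer of $\mu_0$ in $G$. The reduced phase space is
\begin{equation}
P:=\mu^{-1}(\mu_0)/G_0 .
\end{equation}
On $\mu^{-1}(\mu_0)$ we have $AB=\mu_0BA$, so the last term of (\ref{om}) vanishes
there by antisymmetry.

We use the following case of Proposition 4.1(3) and Theorem 5.1 of \cite{AMM}.
\emph{Suppose that $\mu^{-1}(\mu_0)$ is non-empty and that only central elements of
$G$ fix any of its points. Then $\mu_0$ is a regular value of $\mu$, the quotient $P$
is a manifold of dimension $\dim G-\dim G_0=2(n-1)$, and the restriction of $\omega$
to $\mu^{-1}(\mu_0)$ descends to a symplectic form $\hat\omega$ on $P$.}

An element of $G$ is conjugate to $\mu_0$ precisely when $q$ is its eigenvalue with
multiplicity at least $n-1$. Hence, as in the complex setting of \cite{Ob}, the points
of $P$ correspond bijectively to the conjugacy classes $[A,B]$ of the pairs in $D$
that satisfy
\begin{equation}\label{con}
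\rank(AB-qBA)\leq 1 .
\end{equation}
For such a pair,
\begin{equation}\label{muv}
\mu(A,B)=q\one+c\,vv^\dagger,\qquad c:=q^{1-n}-q\neq0,
\end{equation}
where the unit vector $v$ spans the image of $AB-qBA$.

\subsection{Spectral functions and the projective space}

Let $\cA$ be the simplex of all $\xi\in\bR^n$ with $\xi_k\geq0$ and
$\sum_k\xi_k=\pi$. Let $\cA_y\subset\cA$ be defined by $\xi_k\geq|y|$ for all $k$,
and $\cA_y^0$ by the strict inequalities. Indices are read modulo $n$, except on the
numbers $x_j$ $(j\in\bZ)$, which are fixed by
\begin{equation}
x_{j+1}-x_j=\xi_j,\qquad x_1+\dots+x_n=0,
\end{equation}
and obey $x_{j+n}=x_j+\pi$. Each $g\in G$ is conjugate to
$\delta(\xi):=\diag(e^{2\ri x_1},\dots,e^{2\ri x_n})$ for exactly one $\xi\in\cA$,
which is denoted by $\Xi(g)$. The eigenvalues of $g$ are distinct when all $\xi_k>0$.
These elements form the open set $G_{\mathrm{reg}}$, on which $\Xi$ is smooth.

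With $\chi_0:=\pi-n|y|$, we view $\cp$ as the quotient of the sphere
$\{u\in\bC^n\mid\sum_k|u_k|^2=\chi_0\}$ by $U(1)$, and let $u$ also denote the
corresponding point of $\cp$. The scaled Fubini-Study form $\chi_0\omfs$ is the form
that pulls back to $\ri\sum_kd\bar u_k\wedge du_k$ on the sphere. The global
particle-positions are
\begin{equation}
\cJ_k(u):=|u_k|^2+|y| .
\end{equation}
The map $\cJ$ has image $\cA_y$, and $\cJ_k$ generates the rotation of $u_k$.
Whenever $u$ is given, it is understood that $\xi=\cJ(u)$ and
$\delta(u)=\delta(\xi)$. On the dense open set where no $u_k$ vanishes, we write
$u_k=r_k\tau_k$ with $r_k>0$ and $\tau_k=e^{\ri\theta_k}$, and put
\begin{equation}
\Theta(\tau):=\diag(\tau_0/\tau_1,\tau_1/\tau_2,\dots,\tau_{n-1}/\tau_n).
\end{equation}
As $\tau$ runs over $U(1)^n$, the matrix $\Theta(\tau)$ runs over all diagonal
elements of $G$, and it determines $\tau$ up to a common phase. Thus
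$(\delta,\Theta)$ identifies this dense set with the local phase space. The
identification is symplectic, because
\begin{equation}\label{darboux}
\Omega^\loc=\sum_{l=1}^ndx_l\wedge d(\theta_l-\theta_{l-1})
=\sum_{k=1}^nd\theta_k\wedge d\xi_k=\ri\sum_{k=1}^nd\bar u_k\wedge du_k .
\end{equation}

\section{Solution of the moment map constraint}

We take $y>0$ until Subsection 4.2.

\subsection{The eigenvalues of $B$ stay apart}

The eigenvalues of two unitary matrices that differ in rank one are known to
interlace (see e.g.\ \cite{Si}). The next proof applies the usual dimension count for
interlacing to $B$ and a rotated copy of it. Multiple eigenvalues need no separate
treatment.

\begin{lemma}\label{gap}
If $(A,B)\in D$ satisfies (\ref{con}), then $\xi:=\Xi(B)$ lies in $\cA_y$.
\end{lemma}

\begin{proof}
The unitary matrix $B':=q^{-1}ABA^{-1}$ has the eigenvalues $e^{2\ri(x_j-y)}$, and
$\rank(B-B')\leq1$. Suppose that $\xi_k<y$. Since $\sum_j\xi_j=\pi>ny$, we have
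$\xi_l>y$ for some $l$, which we choose with $k<l<k+n$. The interval $[x_k,x_l]$ has
length at most $\pi-\xi_l<\pi$. Its image under $x\mapsto e^{2\ri x}$ is therefore the
arc
\[
I=\{z\in U(1)\mid\Re(\bar\zeta z)\geq s\},\qquad
\zeta:=e^{\ri(x_k+x_l)},\quad s:=\cos(x_l-x_k).
\]
Counted with multiplicity, at least $l-k+1$ eigenvalues of $B$ lie in $I$. At most
$l-k-1$ eigenvalues of $B'$ do so, since $x_{k+1}-y<x_k$ and $x_{l+1}-y>x_l$.
Hence the spectral subspace of $B$ for $I$ meets the spectral subspace of $B'$ for the
complement of $I$ in dimension at least $2$. This intersection contains a unit vector
$w$ with $Bw=B'w$, and we get the contradiction
\[
s\leq\Re(\bar\zeta\,w^\dagger Bw)=\Re(\bar\zeta\,w^\dagger B'w)<s .\qedhere
\]
\end{proof}

\subsection{The Lax matrix and its global extension}

The two lemmas of this subsection are known \cite{R95,FK,FG}, and we include brief
proofs. With $\phi_{jl}:=x_j-x_l+y$, formula (\ref{K}) can be written as
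\begin{equation}\label{K2}
K_{jl}=e^{\ri y}\sin y\,(\cot\phi_{jl}-\ri)\,W_j^+W_l^-
=\frac{(q-1)\delta_l}{q\delta_j-\delta_l}\,W_j^+W_l^- .
\end{equation}
We regard $W^\pm$ as column vectors.

\begin{lemma}\label{cauchy}
For $\xi\in\cA_y^0$ the matrix $K$ belongs to $SU(n)$, and
\begin{equation}\label{Kprop}
K\delta-q\delta K=(1-q)\,W^+(W^-)^t\delta,\qquad
(W^+)^tK=e^{\ri(1-n)y}(W^-)^t .
\end{equation}
\end{lemma}

\begin{proof}
The first relation restates (\ref{K2}). For the rest we use the partial fraction
expansion
\begin{equation}\label{pf}
\prod_{k=1}^n\frac{\sin(x-x_k+y)}{\sin(x-x_k)}
=e^{-\ri ny}+\sin y\sum_{j=1}^n(W_j^+)^2\bigl(\cot(x-x_j)+\ri\bigr).
\end{equation}
It holds because both sides are rational in $e^{2\ri x}$, have the same simple poles
and residues, are bounded as $x\to-\ri\infty$, and tend to $e^{-\ri ny}$ as
$x\to+\ri\infty$. Evaluating (\ref{pf}) and its $x$-derivative at $x=x_l-y$ gives
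\begin{equation}\label{two}
\sin y\sum_j(W_j^+)^2(\cot\phi_{jl}-\ri)=e^{-\ri ny},\qquad
\sin^2y\,(W_l^-)^2\sum_j\frac{(W_j^+)^2}{\sin^2\phi_{jl}}=1 .
\end{equation}
The first of these is the second relation in (\ref{Kprop}). Subtracting two instances
of it, for $l\neq m$, yields
$\sum_j(W_j^+)^2/(\sin\phi_{jl}\sin\phi_{jm})=0$. So the columns of $K$ are
orthogonal, and they have unit length by the second equation in (\ref{two}).

By (\ref{K}), $K$ is conjugate to a real matrix, whence $\det K=\pm1$. If $y$
decreases to $0$ at fixed $\xi$, then $K$ varies continuously and tends to $\one$.
Therefore $\det K=1$.
\end{proof}

Where no $u_k$ vanishes, define
\begin{equation}\label{L}
L^y(u)_{jl}:=\bar\tau_j\,K_{jl}\,\tau_{l-1}.
\end{equation}
This is the conjugate of $L^\loc=K\Theta(\tau)$ by a diagonal matrix. We often write
$L$ for $L^y$.

\begin{lemma}\label{ext}
$L$ extends to a smooth map $\cp\to SU(n)$, the global Lax matrix, of the form
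\begin{equation}\label{Lam}
L_{j,j+1}=\Lambda_{j,j+1}(\xi),\qquad
L_{jl}=\bar u_ju_{l-1}\Lambda_{jl}(\xi)\quad(l\not\equiv j+1),
\end{equation}
with smooth, nowhere vanishing functions $\Lambda_{jl}$ on $\cA_y$. The pair
$(L(u),\delta(u))$ satisfies (\ref{con}) for every $u$.
\end{lemma}

\begin{proof}
We have
\[
(W_j^+)^2=\prod_{m=1}^{n-1}\frac{\sin(x_{j+m}-x_j-y)}{\sin(x_{j+m}-x_j)},\qquad
(W_l^-)^2=\prod_{m=1}^{n-1}\frac{\sin(x_l-x_{l-m}-y)}{\sin(x_l-x_{l-m})}.
\]
On $\cA_y$ the bounds $my\leq x_{j+m}-x_j\leq\pi-(n-m)y$ hold for $1\leq m\leq n$.
Thus every sine above stays positive, except for the numerators with $m=1$, which are
$\sin r_j^2$ and $\sin r_{l-1}^2$. As $\sin s/s$ is smooth and positive for $|s|<\pi$,
the ratios $W_j^+/r_j$ and $W_l^-/r_{l-1}$ are smooth and positive on $\cA_y$.
By the same bounds, $\sin\phi_{j,j+m}$ has no zero on $\cA_y$ for $2\leq m\leq n$.
For $m=1$ it equals $-\sin r_j^2$, and its zero cancels against the factor
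$r_jr_{l-1}=r_j^2$. This proves (\ref{Lam}). The conditions $L\in SU(n)$ and
(\ref{con}) are closed, and they hold on a dense set by Lemma \ref{cauchy}.
\end{proof}

By (\ref{L}) and continuity, for every diagonal unitary matrix $t$ we have
\begin{equation}\label{cov}
L(tu)=t^{-1}L(u)\Theta(t)\,t .
\end{equation}

\subsection{A global normal form}

\begin{theorem}\label{normal}
Each solution $(A,B)\in D$ of (\ref{con}) is conjugate to $(L(u),\delta(u))$ for
exactly one $u\in\cp$, and only scalar matrices fix it. Consequently, $(P,\hat\omega)$
is a symplectic manifold of dimension $2(n-1)$, and
\begin{equation}\label{fb}
f_\beta:\cp\to P,\qquad f_\beta(u):=[L^y(u),\delta(u)],
\end{equation}
is a smooth bijection.
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma \ref{gap} we may assume that $B=\delta=\delta(\xi)$ with
$\xi\in\cA_y$, so the $\delta_j$ are distinct. By (\ref{muv}),
$A\delta A^{-1}=q\delta+c\,vv^\dagger\delta$. Taking characteristic polynomials gives
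\[
\prod_k(z-\delta_k)=\prod_k(z-q\delta_k)
-c\sum_j|v_j|^2\delta_j\prod_{k\neq j}(z-q\delta_k).
\]
Setting $z=q\delta_j$, we see that $|v_j|$ is determined by $\xi$. Now let
$r_k:=\sqrt{\xi_k-y}\geq0$. By Lemma \ref{ext}, $(L(r),\delta)$ is a solution with
the same $\xi$. After conjugating $A$ by a diagonal unitary matrix, the two solutions
therefore have the same vector $v$, so $A\delta A^{-1}=L(r)\delta L(r)^{-1}$.
Then $L(r)^{-1}A$ is a diagonal element of $G$, and hence equals $\Theta(t)$ for some
$t$. By (\ref{cov}), $(A,\delta)$ is conjugate to $(L(tr),\delta(tr))$.

\emph{Uniqueness.} Let $t\in U(n)$ conjugate $(L(u),\delta(u))$ into
$(L(u'),\delta(u'))$. Then $u$ and $u'$ have the same $\xi$, and $t$ is diagonal.
The $(j,j+1)$ entries of $L(u)$ and $L(u')$ are equal and non-zero by (\ref{Lam}), so
$t$ is scalar. Thus $L(u)=L(u')$. Together with $|u_j|=|u_j'|$, this gives
$\bar u_ju_m=\bar u_j'u_m'$ for all $j,m$, that is, $u=u'$ in $\cp$. The same argument
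with $u'=u$ proves the claim about the stabilizer, so the reduction theorem applies.

\emph{Smoothness.} The map $u\mapsto\mu(L(u),\delta(u))$ goes smoothly into the
conjugacy class of $\mu_0$. Locally it is therefore $g\mu_0g^{-1}$ with a smooth
$G$-valued $g$, and $(g^{-1}Lg,g^{-1}\delta g)$ is a smooth lift of $f_\beta$ to
$\mu^{-1}(\mu_0)$.
\end{proof}

\section{The symplectomorphism $f_\beta$}

\subsection{The reduced symplectic form}

The following formula is a special case of Theorem 1 of Alekseev and Malkin
\cite{AM}, and it takes only a few lines to derive.

\begin{lemma}\label{handle}
Let $g,\tilde g,\delta$ be smooth $G$-valued functions on some manifold, with $\delta$
diagonal, such that $(A,B):=(\tilde g^{-1}g,\,g^{-1}\delta g)$ lies in
$\mu^{-1}(\mu_0)$. Put $\gamma:=dg\,g^{-1}$,
$\tilde\gamma:=d\tilde g\,\tilde g^{-1}$ and $\epsilon:=\delta^{-1}d\delta$.
Then $2\omega$ pulls back to
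\begin{equation}\label{AM}
2\langle\gamma-\tilde\gamma\stw\epsilon\rangle
+\langle\gamma\stw\delta\gamma\delta^{-1}\rangle
+\langle\tilde\gamma\stw\delta^{-1}\tilde\gamma\delta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The constraint says that $\mu_0B=\tilde g^{-1}\delta\tilde g$. Since $\mu_0$ is
constant, we can use this to compute $B^{-1}dB$, and we find
\begin{align*}
A^{-1}dA&=g^{-1}(\gamma-\tilde\gamma)g, &
dBB^{-1}&=g^{-1}(\epsilon-\gamma+\delta\gamma\delta^{-1})g,\\
dAA^{-1}&=\tilde g^{-1}(\gamma-\tilde\gamma)\tilde g, &
B^{-1}dB&=\tilde g^{-1}(\epsilon+\tilde\gamma-\delta^{-1}\tilde\gamma\delta)\tilde g .
\end{align*}
The first two terms of (\ref{om}) add up to
$\langle\gamma-\tilde\gamma\stw2\epsilon-(\gamma-\tilde\gamma)
+\delta\gamma\delta^{-1}-\delta^{-1}\tilde\gamma\delta\rangle$.
This equals (\ref{AM}), because antisymmetry and invariance give
$\langle\gamma-\tilde\gamma\stw\gamma-\tilde\gamma\rangle=0$ and
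$\langle\tilde\gamma\stw\delta\gamma\delta^{-1}\rangle
+\langle\gamma\stw\delta^{-1}\tilde\gamma\delta\rangle=0$.
\end{proof}

\begin{theorem}\label{symp}
The map $f_\beta$ (\ref{fb}) is a symplectomorphism from $(\cp,\chi_0\omfs)$ onto
$(P,\hat\omega)$. On the local phase space it is given by
$(\delta,\Theta)\mapsto[L^\loc,\delta]$.
\end{theorem}

\begin{proof}
The last statement is clear from (\ref{L}). Near any point of $\cA_y^0$, choose a
smooth $g(\xi)\in SO(n)$ whose last column is proportional to $W^+$. By (\ref{muv})
and the first relation in (\ref{Kprop}), the pair
$(g^{-1}K\Theta g,\,g^{-1}\delta g)$ lies in $\mu^{-1}(\mu_0)$.

By (\ref{K2}), the imaginary part of $e^{-\ri y}K$ is $-\sin y\,W^+(W^-)^t$. The
first $n-1$ columns of $g$ are orthogonal to $W^+$, so the first $n-1$ rows of $g^tK$
are $e^{\ri y}$ times real rows. Its last row is $e^{\ri(1-n)y}$ times a real row, by
the second relation in (\ref{Kprop}). Hence
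\begin{equation}\label{fact}
K=g\,\mu_0^{1/2}\,O,\qquad O(\xi)\in SO(n),\qquad
\mu_0^{1/2}:=\diag(e^{\ri y},\dots,e^{\ri y},e^{\ri(1-n)y}).
\end{equation}
We can thus apply Lemma \ref{handle} with $\tilde g^{-1}=\mu_0^{1/2}O\Theta$, for which
\[
\tilde\gamma=-\Theta^{-1}(O^{-1}dO)\Theta-\Theta^{-1}d\Theta .
\]
The matrices $\gamma$ and $O^{-1}dO$ are antisymmetric. It follows that
$\gamma_{jl}\wedge\gamma_{lj}=\tilde\gamma_{jl}\wedge\tilde\gamma_{lj}=0$ for all
$j,l$, so the last two terms of (\ref{AM}) vanish. It also follows that the diagonal
part of $\gamma-\tilde\gamma$ is $\Theta^{-1}d\Theta$. Therefore
\[
f_\beta^*\hat\omega=\langle\Theta^{-1}d\Theta\stw\delta^{-1}d\delta\rangle=\Omega^\loc
\]
on the local phase space. By (\ref{darboux}) and continuity,
$f_\beta^*\hat\omega=\chi_0\omfs$ on all of $\cp$. This form is non-degenerate, so the
smooth bijection $f_\beta$ is an immersion between manifolds of equal dimension, and
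hence a diffeomorphism.
\end{proof}

\subsection{Involution properties and negative coupling}

Define two commuting anti-symplectic involutions of $\cp$ by
\begin{equation}
(\hat Cu)_k:=\bar u_k,\qquad(\hat\Gamma u)_k:=\bar u_{n-k},
\end{equation}
and put $\hat\sigma:=\hat C\circ\hat\Gamma$. Write $j':=n+1-j$, and let $\eta_0$ be
the permutation matrix of $j\mapsto j'$.

\begin{lemma}\label{inv}
We have $\delta\circ\hat C=\delta$ and
\begin{equation}\label{invol}
L\circ\hat C=\delta^{-1}\bar L\delta,\qquad
L\circ\hat\Gamma=\eta_0L^t\eta_0,\qquad
\delta\circ\hat\Gamma=\eta_0\bar\delta\eta_0 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity it suffices to use (\ref{L}). The map $\hat C$ fixes $\xi$ and inverts
each $\tau_k$, while $\bar K=\delta K\delta^{-1}$ by (\ref{K}). The map $\hat\Gamma$
replaces $x_j$ by $-x_{j'}$, hence $W_j^\pm$ by $W_{j'}^\mp$ and $K_{jl}$ by
$K_{l'j'}$. It also replaces $\bar\tau_j$ by $\tau_{j'-1}$ and $\tau_{l-1}$ by
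$\bar\tau_{l'}$, so it turns $L_{jl}$ into $L_{l'j'}$.
\end{proof}

Now let $y<0$. Reversing the sign of $y$ in (\ref{K}) replaces $K$ by $K^\dagger$.
We accordingly define
\begin{equation}
L^y(u):=L^{|y|}(\bar u)^\dagger .
\end{equation}
This matrix is smooth and inherits (\ref{invol}). Where no $u_k$ vanishes, its entries
are $\tau_{j-1}K_{jl}\bar\tau_l$, so it is again a diagonal conjugate of $L^\loc$.
The map $(A,B)\mapsto(\bar A,\bar B)$ preserves $\omega$ and conjugates $\mu$. It
therefore induces a symplectomorphism $\kappa$ from the reduced phase space for $|y|$
onto the one for $y$. By (\ref{invol}),
\[
[L^y(u),\delta(u)]=\kappa\bigl(f_\beta^{|y|}(\hat\sigma u)\bigr).
\]
Since $\hat\sigma$ is symplectic, Theorems \ref{normal} and \ref{symp} hold for $y<0$
as well. From here on $y$ may have either sign.

\section{Self-duality of the compactified $\IIIb$ system}

The compactified $\IIIb$ system is the triple $(\cp,\chi_0\omfs,L^y)$. For a class
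function $h$, write
\[
\hat h_1[A,B]:=h(A),\qquad\hat h_2[A,B]:=h(B),\qquad h^\sharp(g):=h(g^\dagger).
\]
The last relation in (\ref{invol}) rests on an identity valid for all $\xi\in\cA$,
which says that $\Xi_k^\sharp=\Xi_{n-k}$.

The involution $\nu(A,B):=(\bar B,\bar A)$ of $D$ preserves $\mu^{-1}(\mu_0)$ and maps
$G_0$-orbits to $G_0$-orbits. It reverses the sign of $\omega$, as one sees from
(\ref{om}). So it induces an anti-symplectic involution $\hat\nu$ of $P$. Following
\cite{FK}, we define
\begin{equation}
f_\alpha:=\hat\nu\circ f_\beta\circ\hat\Gamma,\qquad
\fS:=f_\alpha^{-1}\circ f_\beta .
\end{equation}

\begin{theorem}\label{dual}
The maps $f_\alpha:\cp\to P$ and $\fS:\cp\to\cp$ are symplectomorphisms, and
\begin{equation}\label{fa}
f_\alpha(u)=[\delta(u),L^y(u)^\dagger].
\end{equation}
The Lax matrix takes values in $G_{\mathrm{reg}}$, and every
$h\in C^\infty(G_{\mathrm{reg}})^G$ satisfies
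\begin{align}
\hat h_1\circ f_\beta&=h\circ L^y, & \hat h_2\circ f_\beta&=h\circ\delta,\label{t1}\\
\hat h_1\circ f_\alpha&=h\circ\delta, & \hat h_2\circ f_\alpha&=h^\sharp\circ L^y,\label{t2}\\
(h\circ\delta)\circ\fS&=h\circ L^y, & (h\circ L^y)\circ\fS&=h^\sharp\circ\delta.\label{t3}
\end{align}
In particular, for $k=1,\dots,n-1$,
\begin{equation}\label{t4}
\cJ_k\circ\fS=\Xi_k\circ L^y,\qquad(\Xi_k\circ L^y)\circ\fS=\cJ_{n-k}.
\end{equation}
\end{theorem}

\begin{proof}
The map $f_\alpha$ is composed of one symplectic and two anti-symplectic
diffeomorphisms. Hence it is symplectic, and so is $\fS$. By Lemma \ref{inv},
\[
f_\alpha(u)=\hat\nu[L^t,\bar\delta]=[\delta,L^\dagger].
\]
The equation $f_\alpha(\fS u)=f_\beta(u)$ now reads
\[
[\delta(\fS u),L(\fS u)^\dagger]=[L(u),\delta(u)].
\]
This shows that $L(u)$ is regular, and it gives (\ref{t3}). Equations (\ref{t1}) and
(\ref{t2}) are read off from (\ref{fb}) and (\ref{fa}). Taking $h=\Xi_k$ gives
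(\ref{t4}).
\end{proof}

By (\ref{t4}), the functions $\Xi_k\circ L^y$ Poisson commute and have $2\pi$-periodic
flows. They are thus action-variables, and $\fS$ exchanges them with the
particle-positions, up to a reversal of order. By (\ref{t1}) and (\ref{t2}),
$f_\alpha$ and $f_\beta$ pull back the functions $\Xi(A)$ and $\Xi(B)$, respectively,
to $\cJ$. These two functions on $P$ are therefore toric moment maps with image
$\cA_y$, and $f_\alpha$, $f_\beta$ are equivariant. This recovers Theorems 2 and 3 of
\cite{FK}.

\section{Duality and the mapping class group}

The space $P$ is the moduli space of flat $SU(n)$ connections on the one-holed torus
whose boundary holonomy is conjugate to $\mu_0$ \cite{AMM}. The generator $S$ of the
mapping class group $SL(2,\bZ)$ and the Dehn twists $T$, $\tilde T$ act on the
holonomies by
\[
S(A,B)=(B^{-1},BAB^{-1}),\quad T(A,B)=(AB,B),\quad\tilde T(A,B)=(A,BA^{-1}).
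\]
These maps preserve $\mu$ and commute with conjugations, so they descend to maps
$S_P$, $T_P$, $\tilde T_P$ of $P$. Note that $S_P[A,B]=[B^{-1},A]$.

\begin{theorem}\label{mcg}
The self-duality map is given by $\fS=f_\beta^{-1}\circ S_P\circ f_\beta$.
\end{theorem}

\begin{proof}
By (\ref{fa}), $S_P(f_\alpha(u))=S_P[\delta,L^{-1}]=[L,\delta]=f_\beta(u)$.
Hence $f_\alpha^{-1}=f_\beta^{-1}\circ S_P$.
\end{proof}

In particular $S_P$ is symplectic. Further properties of the duality map obtained in
\cite{FK} follow quickly. To state them, define the class function $H$ by
$H(\delta(\xi)):=\sum_{j=1}^nx_j^2$. Its Hamiltonian flows are twist flows in the
sense of Goldman \cite{Go}.

\begin{corollary}
(i) $\fS^2=\hat\sigma$, and $\fR:=\hat C\circ\fS$ is an anti-symplectic involution
that exchanges $\cJ_k$ with $\Xi_k\circ L^y$ for every $k$.

(ii) $S_P=(T_P\circ\tilde T_P\circ T_P)^{-1}$, where $T_P$ and $\tilde T_P$ are the
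time-one maps of the Hamiltonians $\hat H_2$ and $\hat H_1$, respectively.
\end{corollary}

\begin{proof}
(i) Transport all maps to $P$ by $f_\beta$. By Lemma \ref{inv} and Theorem \ref{mcg},
the maps $\hat C$, $\hat\Gamma$ and $\fS$ send $[A,B]$ to $[\bar A,B^t]$,
$[A^t,\bar B]$ and $[B^{-1},A]$, respectively. So both $\fS^2$ and $\hat\sigma$ send it
to $[A^{-1},B^{-1}]$, while $\fR$ sends it to $[B^t,A^t]$.

(ii) One has $T\tilde TT(A,B)=(ABA^{-1},A^{-1})=S^{-1}(A,B)$. In the local variables
(\ref{Omloc}), the equation $\hat\omega(X,\cdot)=d\hat H_2$ gives $\dot x_j=0$ and
$\dot p_j=-2x_j$. The time-one map thus sends $[K\Theta,\delta]$ to
$[K\Theta\delta,\delta]$, and by density it equals $T_P$. Finally,
$\tilde T_P=S_P\circ T_P\circ S_P^{-1}$ and
$\hat H_2\circ S_P^{-1}=\hat H_1$, because $H^\sharp=H$.
\end{proof}

\section{Discussion}

The theorems proved here are due to Feh\'er and Klim\v c\'\i k, and the self-duality
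itself to Ruijsenaars. Our $f_\beta$, $f_\alpha$ and $\fS$ are the same maps as in
\cite{FK}, since the two versions of $f_\beta$ are continuous and agree on the local
phase space. From \cite{FK} we have also taken two devices in the proof of Theorem
\ref{normal}: finding $|v_j|$ from the characteristic polynomial, and fixing the gauge
with the entries $L_{j,j+1}$.

The simplification has three sources. First, Lemma \ref{gap} replaces the sign
analysis for regular spectra and the limiting argument for degenerate spectra in
Section 3.2 of \cite{FK}. Together with the global Lax matrix it gives a normal form
on the whole constraint surface. The separate proofs of freeness, effectiveness and
connectedness then become unnecessary, as do the Delzant theorem and the $n$ explicit
charts. Second, the factorization (\ref{fact}) makes every unwanted term of the
$2$-form vanish for the same reason, namely that a $1$-form wedged with itself is
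zero. Third, the single global formula (\ref{fa}) for $f_\alpha$ yields the duality
relations and the mapping class interpretation at once.

\end{document}
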